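\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
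\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ad}{ad}

\title{Secants of minimal orbits in arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manivel and Micha\l ek described the secant and tangential varieties of a minuscule and cominuscule variety locally, in terms of generalized determinants. We extend their description to the minimal orbit in every irreducible representation of every complex semisimple group. In particular, the secant variety is Zariski locally the product of an affine space and the cone over a tangential projection. We compute the coordinate ring of this cone and prove that it has rational singularities. Hence the secant variety of every minimal orbit is normal and Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the local structure of the secant variety $\sigma(Y)$ and of the tangential variety $\tau(Y)$ of the minimal orbit $Y\subset\PP(V)$ in an irreducible representation of a complex semisimple group $G$. The model case is the Grassmannian. Its big cell is parameterized by all minors of a matrix. Manivel and Micha\l ek \cite{MM} showed that its secant variety is locally the product of an affine space and the cone parameterized by the minors of size at least two. Their main theorem gives the same description whenever $V$ is both minuscule and cominuscule.

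We prove that no hypothesis on $V$ is needed. Let $v$ be a highest weight vector, of weight $\lambda$, and let $\n$ be the nilradical opposite to the stabilizer of $[v]$. Let $\A_\lambda\subset\PP(V)$ be the affine chart where the highest weight coordinate is nonzero. Its translates cover $\PP(V)$. The \emph{generalized determinants} are the polynomials
$$ {\det}_\varphi(a)=\varphi(e^av),\qquad a\in\n,\quad \varphi\in V^*. $$
Let $W$ be the space of those that vanish to order at least two at the origin. They define a map $\n\to W^*$. We write $M$ for the closure of its image and $\widehat M$ for the closure of $\C\cdot M$. Thus $\widehat M$ is the affine cone over the projection of $Y$ from its tangent space at $[v]$.

\begin{main}[Theorems \ref{thm:gen}, \ref{thm:main} and \ref{thm:rat}]
Let $Y$ be the minimal orbit in any irreducible representation of a complex semisimple group, and let $n=\dim Y$. There is an isomorphism $\A_\lambda\simeq\A^n\times W^*$ under which
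$$ Y\cap\A_\lambda=\A^n\times\{0\},\qquad \tau(Y)\cap\A_\lambda=\A^n\times M,\qquad \sigma(Y)\cap\A_\lambda=\A^n\times\widehat M. $$
The cone $\widehat M$ is normal, has rational singularities, and has coordinate ring
$$\bigoplus_{b\ge0}H^0\big(Y,\m_{[v]}^{2b}\otimes\cO_Y(b)\big).$$
\end{main}

\begin{cor}
The secant variety of every minimal orbit is normal and Cohen--Macaulay, with rational singularities. On each of the charts above, its ideal is generated by the homogeneous relations among the elements of $W$. The ideal of the tangential variety is generated by all relations among them.
\end{cor}

For the flag threefold in $\PP(\mathfrak{sl}_3)$, the space $W$ is spanned by
$$ a_1a_2,\quad a_1(a_3-\tfrac12a_1a_2),\quad a_2(a_3+\tfrac12a_1a_2),\quad a_3^2-\tfrac14a_1^2a_2^2, $$
so $\widehat M$ is a three-dimensional quadric cone. This example already shows the difficulty. The formulas of \cite{MM} use that $\n$ is abelian and that the determinants are homogeneous polynomials, and both properties fail here.

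We keep the cumulant point of view of \cite{SZ,MOZ,MM}. The first change of coordinates in \cite{MM} becomes an instance of the local structure theorem of Brion, Luna and Vust \cite{BLV}. In place of the second, we construct a derivation of the coordinate ring of a transversal slice and use its eigenvectors as coordinates. This requires knowing which jets are jets of products of generalized determinants. We show that, in the relevant range, all restrictions come from the lines on $Y$. The proof rests on a comparison of ordinary and symbolic powers for the variety of lines through a point, given in the Appendix.

Normality and rationality of the singularities of $\sigma(Y)$ were known for several families. These include Hermitian symmetric spaces of rank three in their minimal embeddings \cite{LW}, Segre varieties \cite{MOZ} and Segre--Veronese varieties \cite{KMZ}. Singular loci in the cominuscule case are studied in \cite{GS,Gal}. For an arbitrary smooth variety, Ullery \cite{Ull} proved normality, and Chou and Song \cite{CS} characterized rationality, when the embedding is given by $K_Y+mA+B$ with $A$ very ample, $B$ nef and $m\ge 2n+2$. Projective normality is now known in the same range \cite{CLPS,CP}. This hypothesis excludes every variety that contains a line, and so every fundamental representation. The role of the algebra $\bigoplus_bH^0(\m^{2b}(b))$ in questions of normality comes from \cite{Ull}.

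Like the main theorem of \cite{MM}, our results are local on $\PP(V)$. We do not prove that $\sigma(Y)$ is projectively normal, and we do not bound the degrees of the generators of its homogeneous ideal.

\section{Generalized determinants and lines}

\subsection{Minimal orbits and their lines}
We take $G$ simply connected and $\lambda\neq0$. For each positive root $\gamma$ choose $e_\gamma\in\g_\gamma$ and $f_\gamma\in\g_{-\gamma}$, dual for an invariant form. Let $\rho$ be half the sum of the positive roots. Let $\Sigma$ be the set of simple roots $\alpha$ with $\lambda_\alpha:=\langle\lambda,\alpha^\vee\rangle>0$. The stabilizer $P$ of $o=[v]$ has Lie algebra $\mathfrak p$ and Levi factor $L$. The algebra $\n$ is spanned by the $f_\gamma$ such that $\gamma$ involves an element of $\Sigma$, and $a_\gamma$ denote the dual coordinates. We identify $\n$ with the group $N=\exp\n$ and with $T_oY$. We identify $\A_\lambda$ with the affine hyperplane of $V$ where the coefficient of $v$ is $1$. Then $Y\cap\A_\lambda=Nv$.

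If $G$ has a factor $G_2$ on which $\lambda$ is a multiple of the short fundamental weight, the corresponding factor of $Y$ is a five-dimensional quadric. \emph{We replace every such factor by $Spin_7$.} This changes none of $Y$, $V$, $\A_\lambda$, $M$.

Let $R_1\subset\C[\n]$ be the space of generalized determinants. Let $R_b$ be the span of the products of $b$ of them. By the Borel--Weil theorem, $R_b=H^0(Y,\cO(b))=V_{b\lambda}^*$. Since $1\in R_1$, we have $R_b\subset R_{b+1}$. If $\m$ is the ideal of the origin, then $W=R_1\cap\m^2$. We also view $W$ as the annihilator of $\C v\oplus\n v$ in $V^*$.

Fix a one-parameter subgroup of the center of $L$ with positive weights on $\n$. We call the gradings it induces \emph{height}, normalized so that $v$ has height $0$. A height-preserving polynomial map between vector spaces with positive heights is triangular. It is therefore an isomorphism as soon as its differential at the origin is.

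Let $C\subset\PP(\n)$ be the variety of tangent directions of the lines on $Y$ through $o$, and let $\widehat C$ be its affine cone. Let $Q\subset S^2\n^*$ be the space of quadrics vanishing on $C$. For $\alpha\in\Sigma$, let $\n^\alpha$ be spanned by the $f_\gamma$ such that $\alpha$ is the only element of $\Sigma$ involved in $\gamma$. This is the tangent space to the fiber $Y_\alpha$ of the projection of $G/P$ that forgets $\alpha$. The degree of a curve on $Y$ is $\sum\lambda_\alpha d_\alpha$, where the $d_\alpha\geq0$ are its degrees for the fundamental weights. Hence
\begin{equation}\label{eq:C}
C=\bigsqcup_{\lambda_\alpha=1}C_\alpha,\qquad C_\alpha\subset\PP(\n^\alpha).
\end{equation}
Here $C_\alpha$ parameterizes the lines through $o$ on $Y_\alpha$, and $Y_\alpha$ is the minimal orbit in a fundamental representation of a simple group. These varieties of lines are known.

\begin{fact}[{\cite[\S\S2, 4--6]{LM}, \cite{HM04,HM05}}]\label{fact:lines}
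Let $G$ be simple and $\lambda=\omega_\alpha$, where $\alpha$ is not the short simple root of $G_2$. Grade $\n=\bigoplus_{i\geq1}\n_i$ by the coefficient of $\alpha$. Each nonzero $\n_i$ is an irreducible $L$-module, and $C$ is smooth and irreducible.
\begin{enumerate}
\item If $\alpha$ is long, then $\widehat C=L\cdot\g_{-\alpha}$.
\item If $\alpha$ is short, then $\widehat C=L\cdot(\g_{-\alpha}\oplus\g_{-\beta})$, where $-\beta$ is the highest weight of $\n_2$.
\end{enumerate}
\end{fact}

In the simply laced types all roots count as long. In Bourbaki's notation, the short cases are as follows.
$$\begin{array}{c|cccc}
(G,\alpha)&(B_r,\alpha_r)&(C_r,\alpha_k),\ k<r&(F_4,\alpha_3)&(F_4,\alpha_4)\\ \hline
\beta&\varepsilon_{r-1}+\varepsilon_r&2\varepsilon_k&\alpha_2+2\alpha_3&\alpha_2+2\alpha_3+2\alpha_4\\
\dim\widehat C&2r-1&2r-k&6&10
\end{array}$$
In each of them $\langle\beta,\alpha^\vee\rangle=2$ and $\langle\lambda,\beta^\vee\rangle=1$. It follows that $\lambda-2\alpha$, and in the short cases also $\lambda-\alpha-\beta$ and $\lambda-2\beta$, are longer than $\lambda$. They are not weights of $V$. Thus, for arbitrary $Y$,
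\begin{equation}\label{eq:c2}
c^2v=0\qquad\text{for all }c\in\widehat C.
\end{equation}

\begin{df}
Let $C'\subset\PP(T)$ be a smooth closed subvariety, possibly disconnected or empty, with ideal sheaf $\cI$. Put $Q'=H^0(\cI(2))$. We call $C'$ \emph{balanced} if, for all $k\ge2j\ge0$,
$$H^0(\cI^j(k))=Q'^j\cdot S^{k-2j}T^*\qquad\text{and}\qquad H^i(\cI^j(k))=0\quad\text{for }i>0.$$
\end{df}

The space $H^0(\cI^j(k))$ consists of the forms $f$ of degree $k$ that vanish to order at least $j$ along $C'$. This condition is equivalent to
\begin{equation}\label{eq:order}
\partial_c^{\,k-j+1}f=0\qquad\text{for all }[c]\in C'.
\end{equation}
The next result is proved in the Appendix, which depends only on the present subsection.

\begin{prop}\label{prop:bal}
For every minimal orbit $Y$, the variety $C\subset\PP(\n)$ is balanced.
\end{prop}

\subsection{Leading forms of generalized determinants}
The \emph{leading form} of a polynomial on $\n$ is its homogeneous part of lowest degree.

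\begin{lem}\label{lem:II}
The quadratic parts of the elements of $W$ are exactly the elements of $Q$.
\end{lem}

\begin{proof}
They lie in $Q$ by \eqref{eq:c2}. We prove the converse in three steps.

\smallskip\noindent\emph{Step 1. Reduction to fundamental weights.}
The space $R_1$ is spanned by products with $\lambda_\alpha$ factors taken from the generalized determinants of $V_{\omega_\alpha}$, for each $\alpha\in\Sigma$. The latter include $1$. For each $\gamma$ involving $\alpha$, they also include a function with leading form $a_\gamma$. So $a_\gamma a_{\gamma'}$ is the leading form of an element of $W$, unless $f_\gamma$ and $f_{\gamma'}$ lie in one $\n^\alpha$ with $\lambda_\alpha=1$.

It remains to treat the quadrics on such an $\n^\alpha$ that vanish on $C_\alpha$. The linear span of $Y_\alpha$ is a sum of weight spaces of $V$. Extend a linear form on it by zero on the other weight spaces. For weight reasons, the resulting determinant depends only on the coordinates of $\n^\alpha$. Thus we may assume that $G$ is simple and $\lambda=\omega_\alpha$.

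\smallskip\noindent\emph{Step 2. Long roots.}
Normalize $(\alpha,\alpha)=2$. The parabolic Verma module $U(\g)\otimes_{U(\mathfrak p)}\C v\simeq U(\n)$ maps onto $V$, with kernel generated by the singular vector $f_\alpha^2$. Let $K$ be the intersection of this kernel with $U_{\le2}(\n)$. It is a $\mathfrak p$-module, and it meets $U_{\leq1}(\n)$ trivially. The quadratic parts of $W$ form the annihilator of the image of $K$ in $S^2\n$.

Grade $K=\bigoplus_{m\ge2}K_m$ by the coefficient of $\alpha$. The piece $K_2$ is the irreducible $L$-module generated by $f_\alpha^2$, so it is spanned by the $c^2$ with $c\in\widehat C$. We must show that $K=K_2$.

Otherwise take $m\geq3$ minimal with $K_m\ne0$. Let $w\in K_m$ be a highest weight vector for $L$. Its weight is $\lambda-\nu$, where $\nu=\gamma+\gamma'$ is a sum of two positive roots involving $\alpha$. If $e_\alpha w=0$, then $w$ is singular, and the Casimir operator gives $2(\lambda+\rho,\nu)=(\nu,\nu)$. This is impossible, since the left side is at least $4m$ and the right side is at most $8$.

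Hence $e_\alpha w\neq0$ and $m=3$. The $L$-module generated by $w$ then embeds in $\operatorname{Hom}(\n_1^*,K_2)=\n_1\otimes K_2$. Therefore $\nu=2\alpha+\gamma''$ for a positive root $\gamma''$, and $(\nu,\alpha)\ge3$. Every root other than $\alpha$ has scalar product at most $1$ with $\alpha$. So $\nu$ is not a root, and one of $\gamma,\gamma'$, say $\gamma'$, equals $\alpha$. Thus $w$ is a multiple of $f_\gamma f_\alpha$, where $\gamma=\nu-\alpha$. But $f_\alpha v\ne0$ and $(\lambda-\alpha,\gamma)\ge2-1>0$, so $f_\gamma f_\alpha v\ne0$. This is a contradiction.

\smallskip\noindent\emph{Step 3. Short roots.}
The statement depends only on the embedded variety $Y$. The case $(B_r,\alpha_r)$ thus follows from the case $(D_{r+1},\alpha_{r+1})$. In the other three cases, Subsection \ref{sub:short} gives an inclusion $Y\subset\widetilde Y$, where $\widetilde Y$ belongs to a long root. The spans $T$ of $C$ and $\widetilde T$ of $\widetilde C$ satisfy $T=\n\cap\widetilde T$ inside $\widetilde\n=T_o\widetilde Y$.

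Let $q\in Q$. By Lemma \ref{lem:short}, $q|_T$ extends to a quadric on $\widetilde T$ that vanishes on $\widetilde C$. This quadric and $q$ agree on $\n\cap\widetilde T$, so they have a common extension to $\widetilde\n$. Apply Step 2 to the extension and restrict to $Y$.
\end{proof}

\begin{prop}\label{prop:jets}
Let $b\ge1$.
\begin{enumerate}
\item The degree $k$ parts of the elements of $R_b\cap\m^k$ form the space $S^k\n^*$ if $k\le b$. If $b\le k\le2b$, they form the space
$$H^0(\cI_C^{k-b}(k))=Q^{k-b}\cdot S^{2b-k}\n^*.$$
\item Let $F\in\C[N]$. Suppose that, for every $c\in\widehat C$, the coefficient of $s^{b+1}$ in $F(e^ye^{sc})$ vanishes to order at least $b$ at $y=0$. Then $F\in R_b+\m^{2b+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c\in\widehat C$ act on $\C[N]$ as a left-invariant vector field. The coefficient in (2) is then $c^{b+1}F/(b+1)!$. By \eqref{eq:c2}, $c^{b+1}R_b=0$. The field $c$ equals $\partial_c$ plus a field vanishing at the origin. So if $F\in\m^k$ has degree $k$ part $f$, with $k>b$, then
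\begin{equation}\label{eq:lead}
c^{b+1}F\equiv\partial_c^{\,b+1}f\pmod{\m^{k-b}}.
\end{equation}
Together with \eqref{eq:order}, this gives one inclusion in (1). The leading forms of $R_1$ include $1$, all linear forms and, by Lemma \ref{lem:II}, all of $Q$. Taking products and using Proposition \ref{prop:bal} gives the other inclusion.

For (2), let $F$ have leading form $f$ of degree $k\le2b$. If $k>b$, then \eqref{eq:lead} and the hypothesis give $\partial_c^{\,b+1}f=0$. In every case, (1) lets us subtract an element of $R_b$ with leading form $f$. This preserves the hypothesis and raises the order of $F$. We repeat until $F\in\m^{2b+1}$.
\end{proof}

Write $W^b\subset R_b$ for the span of the products of $b$ elements of $W$. By definition, $\C[\widehat M]=\bigoplus_bW^b$.

\begin{thm}\label{thm:gen}
For all $b\ge0$ we have $R_b\cap\m^{2b}=W^b$.
\end{thm}

\begin{proof}
Both spaces are stable under the $e_\gamma$ acting on $R_b=H^0(Y,\cO(b))$, because these vector fields vanish at $o$. The $f_\gamma$ lower the order at $o$ by at most one.

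Let $F\in R_b\cap\m^{2b+1}$ be a weight vector. Its weight $\mu$ is not the lowest weight $-b\lambda$. The Casimir operator gives
$$\big(|b\lambda+\rho|^2-|\rho-\mu|^2\big)F=2\sum_{\gamma>0}e_\gamma f_\gamma F,$$
and the scalar on the left is positive. Hence $F\in\sum_\gamma e_\gamma(R_b\cap\m^{2b})$. By Proposition \ref{prop:jets}(1) with $k=2b$ and Lemma \ref{lem:II},
$$R_b\cap\m^{2b}=W^b+(R_b\cap\m^{2b+1}).$$
So the quotient $J=(R_b\cap\m^{2b})/W^b$ satisfies $J=\sum_\gamma e_\gamma J$. It has no minimal weight, and therefore is zero.
\end{proof}

\section{Cumulant coordinates for the secant and the tangent}

\subsection{Central moments}
Choose an $L$-stable complement $V'$ of $\C v\oplus\n v$ in $V$, so that $V'\simeq W^*$. The map
$$N\times V'\longrightarrow\A_\lambda,\qquad (g,w)\longmapsto g(v+w),$$
preserves heights and has invertible differential at the origin. Hence it is an isomorphism, cf.\ \cite{BLV}. For $\varphi\in W$ define
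$$y_\varphi\big(g(v+w)\big)=\varphi(w).$$
As $\varphi$ runs over a basis of $W$, these functions freely generate $\C[\A_\lambda]^N$. The linear part of $y_\varphi$ at $v$ is $\varphi$. The secant variety is $N$-stable, so $\sigma(Y)\cap\A_\lambda\simeq N\times Z$ for a closed subvariety $Z\subset V'$.

Consider the map
$$p:\C\times\n\to\A_\lambda,\qquad p(t,a)=(1-t)v+te^av.$$
The $N$-translates of its image are dense in $\sigma(Y)$. Thus $\C[Z]$ is isomorphic to the subalgebra $\Lambda\subset\C[t,a]$ generated by the $p^*y_\varphi$. Following the computations in \cite{MOZ,MM}, put
$$\theta=\frac{t(1-t)}{(1-2t)^2},\qquad a'=(1-2t)a.$$
We introduce two subalgebras of $\C[t,a]$:
$$\cR=\bigoplus_{b\ge0}t^bR_b,\qquad \cB=\bigoplus_{b\ge0}\{\theta^bF(a'):F\in\m^{2b}\}.$$
Give $t$ height $0$. Then $\cB$ is finite-dimensional in each height.

An element of $\C[t,a]$ or $\C[\theta,a']$ can be expanded in powers of $t$. We call its lowest nonzero term $t^bF_b(a)$ the \emph{initial term}, and $b$ the \emph{$t$-order}. The initial term of $\theta^bF(a')$ is $t^bF(a)$. The initial term of $p^*y_\varphi$ is $t\det_\varphi(a)$.

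\begin{prop}\label{prop:slice}
We have $\Lambda=\cR\cap\cB$. Every element of $\Lambda$ of $t$-order $b$ is a linear combination of monomials of degree at least $b$ in the $p^*y_\varphi$.
\end{prop}

\begin{proof}
The coordinates of $p$ lie in $\C+tR_1$, so $\Lambda\subset\cR$. An $N$-invariant function has the same value at $p(t,a)$ and at
$$e^{-ta}p(t,a)=\sum_{k\ge0}P_k(t)\frac{a^kv}{k!},\qquad P_k(t)=(1-t)(-t)^k+t(1-t)^k.$$
The polynomial $P_k$ has degree at most $k$ and satisfies $P_k(1-t)=(-1)^kP_k(t)$. So $P_k(t)/(1-2t)^k$ is a polynomial of degree at most $k/2$ in $(1-2t)^{-2}=1+4\theta$. Hence the coordinates of $e^{-ta}p(t,a)$ lie in $\cB$, and $\Lambda\subset\cB$.

Conversely, let $F\in\cR\cap\cB$ be homogeneous for the height, with initial term $t^bF_b$. Then $F_b\in R_b\cap\m^{2b}=W^b$ by Theorem \ref{thm:gen}. Subtracting a form of degree $b$ in the $p^*y_\varphi$, of the same height, raises the $t$-order. This process ends, because $\cB$ is finite-dimensional in each height.
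\end{proof}

\subsection{A derivation of the slice}
Proposition \ref{prop:slice} shows that $\widehat M$ is the tangent cone of $Z$ at the origin. To identify $Z$ with $\widehat M$, we lift the grading of $\C[\widehat M]$ to a derivation of $\Lambda$.

Write a polynomial vector field on $N$ as $\eta=\sum\eta_\gamma\partial_\gamma$, where $\partial_\gamma$ is the right-invariant field defined by $f_\gamma$. In this way $\eta$ becomes a map $N\to\n$. The field is $L$-invariant exactly when the map is $L$-equivariant. For example, the Euler field $E$ of the vector space $\n$ corresponds to the map $\log$.

Let $\Theta_j$ be the space of fields with all $\eta_\gamma\in R_j$. The $\partial_\gamma$ preserve $R_1$, so $\Theta_j$ maps $R_b$ into $R_{b+j}$. Let $\cV_k$ be the space of fields that raise the degree of forms on $\n$ by $k$. We call a field \emph{$j$-admissible} if it lies in $\Theta_j+\cV_{\ge2j}$. Equivalently, all $\eta_\gamma$ lie in $R_j+\m^{2j+1}$.

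\begin{lem}\label{lem:adm}
\begin{enumerate}
\item Every $L$-invariant field is $j$-admissible for $j=1$ and for $j\ge3$.
\item Let $g=\sum_{k\ge2}g_k$, with $g_k\in\cV_k$, be an $L$-invariant field such that $E+g\in\Theta_1$. Then $E$ and all the $g_k$ are $2$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be invariant. By Proposition \ref{prop:jets}(2), it is enough to show that the coefficient of $s^{j+1}$ in $\eta(e^ye^{sc})$ has no term of degree $r<j$ in $y$. By equivariance and Fact \ref{fact:lines}, we may take $c$ in $\g_{-\alpha}$ or in $\g_{-\alpha}\oplus\g_{-\beta}$. In both cases $c$ has weight $-2$ for $\alpha^\vee$. The term in question is therefore a map $S^r\n\to\n$ that lowers $\alpha^\vee$-weights by $2(j+1)$.

Suppose that $\alpha$ is not the short simple root of a factor $G_2$. Then the $\alpha^\vee$-weights of $\g$ lie between $-2$ and $2$. A nonzero term requires $2r-2(j+1)\ge-2$, that is, $r\ge j$. This settles such $c$ for all $j$ and all invariant fields.

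Now let $\alpha$ be the short simple root of a factor $G_2$, and let $\alpha'$ be the long one. By our convention $\alpha'\in\Sigma$, so $c\in\g_{-\alpha}$. A nonzero term requires that $(j+1)\alpha$ plus $r$ positive roots be a root. For $r<j$ this forces $j=2$, $r=1$ and $y\in\g_{-\alpha'}$. This proves (1).

For (2), take $y\in\mathfrak a=\bigoplus_{i=0}^3\g_{-\alpha'-i\alpha}$ and work to first order in $y$. Let $z=s\ad c$, acting on $\mathfrak a$, so that $z^4=0$. The Baker--Campbell--Hausdorff formula gives
$$E(e^ye^{sc})=\log(e^ye^{sc})=sc+B(z)y,\qquad B(z)=\frac{z}{e^z-1}=1-\frac z2+\frac{z^2}{12}.$$
There is no term in $s^3$, so $E$ is $2$-admissible.

The field $g$ is invariant and vanishes to order three. Hence $g(e^ye^{sc})=h(s)y$, where $h(s)\in\operatorname{End}\mathfrak a$ is divisible by $s^2$. Elements of $R_1$ have degree at most one in $s$ on $e^ye^{sc}$. Since $E+g\in\Theta_1$, we get $h=-z^2/12$.

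In the linear coordinates of $\n$, the right-invariant field defined by $w\in\mathfrak a$ has value $B(z)w$ at the point $sc$. As $B(z)$ commutes with $h$, the field $g$ has value $-z^2y/12$ at the point $sc+y$ in these coordinates. This expression is homogeneous of degree three. So, to first order in $y$, the field $g_2$ agrees with $g$ and the other $g_k$ vanish. In particular, no $g_k(e^ye^{sc})$ has a term in $s^3$.
\end{proof}

\begin{prop}\label{prop:der}
There is a height-preserving derivation of $\C[\theta,a']$ of the form
$$\delta=\theta\frac{\partial}{\partial\theta}+\sum_{j\ge1}\theta^j\xi_j(a'),\qquad \xi_j\in\cV_{\ge2j},$$
which preserves $\cB$ and $\Lambda$. Here the sum is finite, and $\xi_j(a')$ denotes the field $\xi_j$ acting on the variables $a'$.
\end{prop}

\begin{proof}
Every derivation of this form preserves $\cB$. By Proposition \ref{prop:slice}, it suffices to make it preserve $\cR$. In the coordinates $(t,a)$,
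$$\theta\frac{\partial}{\partial\theta}=t(1-t)(1-2t)\frac{\partial}{\partial t}+2(t-t^2)E,$$
since the right side kills $a'$ and fixes $\theta$. If $\xi_j=\sum_{k\geq 2j}\xi_{j,k}$ with $\xi_{j,k}\in\cV_k$, then
$$\theta^j\xi_j(a')=\sum_{k\ge2j}t^j(1-t)^j(1-2t)^{k-2j}\xi_{j,k}=t^j\xi_j+O(t^{j+1}).$$
Hence
$$\delta=t(1-t)(1-2t)\frac{\partial}{\partial t}+\sum_{j\geq1}t^j(\xi_j+\zeta_j),$$
where $\zeta_j$ is a linear combination of $E$ and the $\xi_{i,k}$ with $i<j$.

We choose $L$-invariant fields $\xi_j\in\cV_{\geq2j}$ successively so that $\xi_j+\zeta_j\in\Theta_j$. The field $\zeta_j$ is invariant and $L$ is reductive. So this is possible whenever $\zeta_j$ is $j$-admissible. For $j\ne2$, this holds by Lemma \ref{lem:adm}(1). For $j=2$, it holds by Lemma \ref{lem:adm}(2) with $g=\xi_1/2$, because $\zeta_1=2E$.

For large $k$, the space $\cV_k$ has no nonzero element of height zero. Thus $\xi_j=0$ for large $j$. Finally, $t^j\Theta_j$ preserves $\cR$. So does $t(1-t)(1-2t)\partial/\partial t$, because $R_b\subset R_{b+1}$.
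\end{proof}

\subsection{The secant and the tangent in the new coordinates}

\begin{thm}\label{thm:main}
There is an isomorphism $\A_\lambda\simeq N\times W^*$ that identifies the intersections of $Y$, $\tau(Y)$ and $\sigma(Y)$ with $\A_\lambda$ with $N\times\{0\}$, $N\times M$ and $N\times\widehat M$, respectively.
\end{thm}

\begin{proof}
The derivation $\delta$ preserves the filtration of $\C[\theta,a']$ by $t$-order. It acts by the scalar $b$ on the $b$-th graded piece. In particular, an eigenvector is determined by its initial term. The algebras $\cB$ and $\Lambda$ are $\delta$-stable and finite-dimensional in each height. Since the eigenvalues on the graded pieces are distinct, every initial term of either algebra is the initial term of an eigenvector in that algebra.

Let $\tilde a_\gamma\in\cB$ be the element with initial term $a_\gamma$ and $\delta\tilde a_\gamma=0$. Then
\begin{equation}\label{eq:atilde}
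\tilde a_\gamma=a'_\gamma+\sum_{b\ge1}\theta^bF_{\gamma,b}(a'),\qquad F_{\gamma,b}\in\m^{2b},
\end{equation}
and all terms have the same height. Let $\varphi$ run over a basis of $W$ consisting of weight vectors. The element $\theta\det_\varphi(\tilde a)$ is an eigenvector with the same initial term as $p^*y_\varphi$. By uniqueness, it lies in $\Lambda$.

The difference $\theta\det_\varphi(\tilde a)-p^*y_\varphi$ has $t$-order at least two. By Proposition \ref{prop:slice}, there are polynomials
$$z_\varphi=y_\varphi+(\text{terms of degree at least two in the }y_\psi),$$
homogeneous for the height, such that
\begin{equation}\label{eq:sec}
z_\varphi\big(p(t,a)\big)=\theta\,{\det}_\varphi(\tilde a).
\end{equation}
The substitution $y\mapsto z$ is a triangular automorphism of $W^*$ that fixes the origin. The elements $\theta$ and $\tilde a_\gamma$ are algebraically independent, as their initial terms are. So \eqref{eq:sec} says that $Z=\widehat M$ in the coordinates $z_\varphi$.

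For the tangential variety we pass to a limit, as in \cite{MM}. Keep $a'$ fixed and let $t\to\infty$. Then $\theta\to-\frac14$ and $p(t,a)\to v-\frac12a'v$. Hence \eqref{eq:sec} gives
$$z_\varphi\big(v-\tfrac12a'v\big)=-\tfrac14\,{\det}_\varphi\big(\tilde a(-\tfrac14,a')\big).$$
By \eqref{eq:atilde}, the map $a'\mapsto\tilde a(-\frac14,a')$ is a triangular automorphism of $\n$. Since $N\cdot(v+\n v)$ is dense in $\tau(Y)$, we obtain $\tau(Y)\cap\A_\lambda=N\times(-\frac14M)$. The coordinates $-4z_\varphi$ have all the required properties.
\end{proof}

\begin{rem}
If $V$ is minuscule and cominuscule, then $E\in\Theta_1$ and we may take all $\xi_j=0$. Then $\tilde a=a'$. For a determinant of degree $k$, the right side of \eqref{eq:sec} becomes $t(1-t)(1-2t)^{k-2}\det_\varphi(a)$, which is the formula of \cite{MM}.
\end{rem}

\section{Singularities of the secant}

In this section we assume that $Y\ne\PP(V)$, since otherwise $\widehat M$ is a point. Let $Y_1$ be the blow-up of $Y$ at $o$. Let $D=\PP(\n)$ be the exceptional divisor and $H$ the hyperplane class. Let $\Gamma\subset Y_1$ be the strict transform of the union of the lines through $o$. This union is the cone over $C$ with vertex $o$. So $\Gamma$ is a $\PP^1$-bundle over $C$, and it meets $D$ transversally along $C$.

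\begin{lem}\label{lem:base}
The space $W$ generates the sheaf $\cI_\Gamma(H-2D)$. The conormal bundle $\cN_\Gamma^*$ of $\Gamma$ in $Y_1$ restricts to a sum of copies of $\cO(1)$ on each fiber of $\Gamma\to C$.
\end{lem}

\begin{proof}
Let $\Gamma'\supset\Gamma$ be the base scheme of $W\subset H^0(Y_1,H-2D)$. By Lemma \ref{lem:II}, $\Gamma'\cap D$ is defined by $Q$. It equals $C$ as a scheme, by Proposition \ref{prop:bal}. A local equation of $D$ is not a zero divisor on $\Gamma$. Nakayama's lemma therefore gives $\Gamma'=\Gamma$ near $D$.

Away from $D$, the scheme $\Gamma'$ is the intersection of $Y$ with its embedded tangent space at $o$. The ideal of $Y$ is generated by quadrics, and their restrictions to this space are singular at $o$. So the intersection is a cone with vertex $o$, as a scheme. Hence $\Gamma'=\Gamma$ everywhere.

On a fiber $\ell$, the divisor $H-2D$ has degree $-1$. By the first assertion, all summands of $\cN^*_\Gamma|_\ell$ have degree at least $1$. On the other hand, this is a subbundle of $\cN^*_{\ell/Y_1}=\cN^*_{\ell/Y}(1)$. The summands of the latter have degree at most $1$, because the tangent bundle of $Y$ is globally generated.
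\end{proof}

\begin{lem}\label{lem:van}
For $b\ge0$ and $i>0$ we have $H^i\big(Y_1,\cI_\Gamma^b(bH-2bD)\big)=0$.
\end{lem}

\begin{proof}
For $0\le k\le2b$, put $j=\max(k-b,0)$ and $\cF_k=\cI_\Gamma^{j}(bH-kD)$. We show by induction on $k$ that $\cF_k$ has no higher cohomology. For $k=0$ this is Bott's theorem. For $k<2b$, transversality gives an exact sequence
$$0\to\cI_\Gamma^j\big(bH-(k+1)D\big)\to\cF_k\to\cI_C^j(k)\to0.$$
The last term has no higher cohomology, by Proposition \ref{prop:bal}. Its sections lift to $\cF_k$. For $k\le b$ this is Proposition \ref{prop:jets}(1). For $k>b$ they lift to $W^{k-b}\cdot(R_1\cap\m)^{2b-k}$, which is contained in $H^0(\cF_k)$. So the first term has no higher cohomology.

If $k<b$, the first term is $\cF_{k+1}$. If $k\ge b$, it contains $\cF_{k+1}$, with quotient $S^j\cN_\Gamma^*(bH-(k+1)D)$. By Lemma \ref{lem:base}, this bundle restricts on every fiber to a sum of line bundles of degree $j+b-k-1=-1$. All its cohomology vanishes, which completes the induction.
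\end{proof}

\begin{thm}\label{thm:rat}
The varieties $\widehat M$ and $\sigma(Y)$ are normal and have rational singularities. In particular, they are Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $Y_2$ be the blow-up of $Y_1$ along $\Gamma$, with exceptional divisor $D'$. By Lemma \ref{lem:base}, the line bundle $\mathcal L=\cO(H-2D-D')$ is generated by $W$. Since $\Gamma$ is smooth, $\mathcal L^b$ has the same cohomology as $\cI_\Gamma^b(bH-2bD)$. Its higher cohomology vanishes by Lemma \ref{lem:van}. Its space of sections lies between $W^b$ and $R_b\cap\m^{2b}$, so it equals $W^b$ by Theorem \ref{thm:gen}.

The total space of $\mathcal L^{-1}$ is a smooth closed subvariety of $Y_2\times W^*$. Its projection $\pi$ onto $\widehat M$ is proper, and we have just shown that $R\pi_*\cO=\cO_{\widehat M}$. In particular, $\widehat M$ is normal. By \cite[Theorem 1]{Kov}, the target of such a morphism has rational singularities if the source does and $\cO\to R\pi_*\cO$ has a left inverse. This applies to $\pi$. The statement for $\sigma(Y)$ follows from Theorem \ref{thm:main}.
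\end{proof}

The tangential variety need not be normal. For the twisted cubic, $M$ is the cuspidal curve $a\mapsto(a^2,a^3)$.

\section{Appendix - Powers of the ideal of the variety of lines}

We prove Proposition \ref{prop:bal}. For matrices of rank one, the equality of ordinary and symbolic powers in this range follows from \cite{DEP}. Vanishing statements of this kind were studied by Wahl \cite{Wahl} and Vermeire \cite{Ver}. Our use of the Casimir operator is modeled on Kostant's proof that minimal orbits are cut out by quadrics.

\subsection{A criterion}
In this subsection $H$ is a connected semisimple group. Let $T=T_1\oplus\dots\oplus T_r$ be a sum of irreducible $H$-modules, with highest weight vectors $v_i$ of weights $\mu_i$. Let $C\subset\PP(T)$ be the variety with cone
$$\widehat C=H\cdot(\C v_1\oplus\dots\oplus\C v_r).$$
We assume that $C$ is smooth. Write $\cI$ for its ideal sheaf and $\cN^*$ for its conormal bundle. Put $I^{(j)}_k=H^0(\cI^j(k))$, $I^{(j)}=\bigoplus_{k\geq0}I^{(j)}_k$, $I=I^{(1)}$ and $Q=I_2$. Fix a basis $(q_s)$ of $Q$.

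For $k\geq j$, a section of $S^j\cN^*(k)$ is a function $F(x,y)$ of $x\in\widehat C\setminus\{0\}$ and $y\in T$. It has bidegree $(k-j,j)$ and depends only on $y$ modulo $T_x\widehat C$. The \emph{symbol} of $f\in I^{(j)}_k$ is the coefficient of $\epsilon^j$ in $f(x+\epsilon y)$. It is a section of $S^j\cN^*(k)$, and it vanishes exactly when $f\in I^{(j+1)}$.

Let $(X_a)$ be an orthonormal basis of the Lie algebra of $H$. For $x=\sum x_i\in T$ and $f\in\C[T]$, put
\begin{equation}\label{eq:Delta}
\Delta f(x)=\sum_{i,l}(\mu_i,\mu_l)\,d^2_xf(x_i,x_l)-\sum_ad^2_xf(X_ax,X_ax).
\end{equation}

\begin{lem}\label{lem:cas}
We have $\Delta=\sum_sq_sD_s$, where the $D_s$ are homogeneous second order operators with constant coefficients. The operator $\Delta$ is bijective on $I^{(j)}$ for $j\ge1$. Consequently, $I^{(j+1)}\subset Q\cdot I^{(j-1)}$ for $j\geq 1$.
\end{lem}

\begin{proof}
We have $\sum_aX_av_i\otimes X_av_l=(\mu_i,\mu_l)v_i\otimes v_l$. By equivariance, the quadratic coefficients of $\Delta$ vanish on $\widehat C$. This gives the first assertion.

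Consider the polynomials of multidegree $(k_i)$, and put $\mu=\sum k_i\mu_i$. Expanding the Casimir operator on them gives $\Delta=(\mu,\mu+2\rho)-\sum_aX_a^2$. So $\Delta$ acts by a nonzero scalar on every isotypic component except the Cartan component $V_\mu^*$. That component is irreducible and does not vanish at $\sum v_i$, so it meets $I$ trivially. Since $I^{(j)}$ is multigraded and $H$-stable, $\Delta$ is bijective on it. Finally, $D_sI^{(j+1)}\subset I^{(j-1)}$.
\end{proof}

The proof also shows that $\C[\widehat C]=\bigoplus_{(k_i)}V^*_{\sum k_i\mu_i}$. This ring is Koszul \cite[Theorem 3.5.3]{BK}. Hence the syzygies of the $q_s$ are generated by linear syzygies and Koszul syzygies \cite[Proposition 2.8]{Mas}.

\begin{lem}\label{lem:crit}
The variety $C$ is balanced if the following conditions hold for all $j\geq0$:
\begin{enumerate}
\item[(a)] $S^j\cN^*(k)$ has no higher cohomology for $k\ge2j$;
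\item[(b)] for $k>2j$, every section of $S^j\cN^*(k)$ is the symbol of an element of $Q^j\cdot S^{k-2j}T^*$;
\item[(c)] every section of $S^j\cN^*(2j)$ is a linear combination of products of $j$ sections of $\cN^*(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k>2j$, apply (a) and (b) to the sequence
$$0\to\cI^{j+1}(k)\to\cI^j(k)\to S^j\cN^*(k)\to0.$$
Induction on $j$ gives the required vanishing.

The equality $I^{(j)}_k=Q^jS^{k-2j}T^*$ is clear for $j=0$. For $j\geq1$ and $k>2j$, condition (b) and Lemma \ref{lem:cas} give
$$I^{(j)}_k=Q^jS^{k-2j}T^*+I^{(j+1)}_k\subset Q^jS^{k-2j}T^*+Q\cdot I^{(j-1)}_{k-2},$$
and we conclude by induction on $j$.

It remains to treat $k=2j$ with $j\ge2$. By induction and Lemma \ref{lem:cas}, it suffices to prove that $\Delta f\in Q\cdot I^{(j-1)}_{2j-2}$ for every $f\in I^{(j)}_{2j}$.

By (b), $H^0(\cO_C(1))=T^*$. So the sections of $\cN^*(2)$ are the bilinear forms $B$ on $T$ such that $B(x,T_x\widehat C)=0$ for all nonzero $x\in\widehat C$. By (c), the symbol of $f$ is a sum of products $B_1\cdots B_j$ of such forms. The symbol of $D_sf\in I^{(j-2)}_{2j-2}$ is obtained by applying $D_s$ in the variable $y$. By the Leibniz rule, the tuple of these symbols, indexed by $s$, is a sum of tuples of the form
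\begin{equation}\label{eq:tuple}
\big(p_s(x)\,B_3\cdots B_j\big)_s,\qquad p_s(x)=(D_s)_y\big(B_1(x,y)B_2(x,y)\big).
\end{equation}

The quadrics $B(x,x_i)$ and $B(x,X_ax)$ belong to $Q$, because $x_i$ and $X_ax$ are tangent to $\widehat C$ at $x$. By \eqref{eq:Delta}, it follows that $\sum_sq_sp_s\in Q^2$. Changing the $p_s$ by elements of $Q$ does not affect the tuple \eqref{eq:tuple}. After such a change, $(p_s)$ is a syzygy of $(q_s)$. Koszul syzygies have entries in $Q$. So, after a further change, $p_s=\sum_u\ell_{s,u}m_u$, where each $(\ell_{s,u})_s$ is a linear syzygy and each $m_u$ is a linear form.

By (b), $m_u(x)B_3\cdots B_j$ is the symbol of some $h_u\in I^{(j-2)}_{2j-3}$. Thus \eqref{eq:tuple} is the tuple of symbols of the syzygy $(\sum_u\ell_{s,u}h_u)_s$. Adding these syzygies, we find $g_s\in I^{(j-2)}_{2j-2}$ with the same symbol as $D_sf$ and with $\sum_sq_sg_s=0$. Therefore
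$$\Delta f=\sum_sq_s(D_sf-g_s)\in Q\cdot I^{(j-1)}_{2j-2},$$
as required.
\end{proof}

\subsection{Long roots}
Let $G$ be simple and $\lambda=\omega_\alpha$, with $\alpha$ long. Then $C$ is the closed orbit of $H=[L,L]$ in $\PP(T)$, where $T=\n_1$ has highest weight $\mu=-\alpha$. The stabilizer of $[f_\alpha]$ is the parabolic subgroup defined by the simple roots $\alpha_i$ adjacent to $\alpha$.

By the weights of a homogeneous bundle on $C$ we mean those of the dual of its fiber at $[f_\alpha]$. Thus $\cO(1)$ has weight $\mu$. We write $\cE\geq m$ if all weights $\nu$ of $\cE$ satisfy $\langle\nu,\alpha_i^\vee\rangle\ge m$ for all $i$. Bott's theorem, applied to the composition factors, shows that a bundle $\cE\ge-1$ has no higher cohomology.

\begin{lem}\label{lem:long}
The variety $C\subset\PP(\n_1)$ satisfies (a), (b) and (c).
\end{lem}

\begin{proof}
We first show that $H^0(\cE)\otimes H^0(\cF)\to H^0(\cE\otimes\cF)$ is surjective when $\cE,\cF\ge0$. By the vanishing of $H^1$, we may assume that both bundles are irreducible. They are then globally generated, and $\cE\otimes\cF$ is a direct sum of irreducible bundles with dominant highest weights. By the Borel--Weil theorem, every submodule of $H^0(\cE\otimes\cF)$ is the space of sections of a subbundle. The image of the product map generates $\cE\otimes\cF$, so it is everything.

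The bundle $\cN^*(2)$ is contained in $T^*\otimes\cO(1)$. Its weights have the form $-\gamma-\alpha$, with $f_\gamma\in\n_1$. Since $\alpha$ is long and $\gamma\neq\alpha_i$,
$$\langle\gamma,\alpha_i^\vee\rangle\le|\alpha|^2/|\alpha_i|^2=-\langle\alpha,\alpha_i^\vee\rangle.$$
Hence $\cN^*(2)\ge0$. This proves (a) and (c). It also shows that, for $k\geq 2j$, the sections of $S^j\cN^*(k)$ are spanned by the products of $j$ sections of $\cN^*(2)$ and $k-2j$ linear forms in $x$.

To prove (b), it is now enough to show that $B(x,y)\ell(x)$ is the symbol of an element of $Q\cdot T^*$, for $B\in H^0(\cN^*(2))$ and $\ell\in T^*$. Indeed, we can then replace the factors $B$ one at a time. The symmetric part of $B$ lies in $Q$. So we may assume that $B$ belongs to the $H$-module $\Omega$ of skew forms in $H^0(\cN^*(2))$.

Consider the operators
$$\Pi_{il}=(\mu,\mu)-\sum_aX_a^{(i)}X_a^{(l)}$$
on $(T^*)^{\otimes3}$. They are positive semidefinite for a Hermitian product invariant under a compact form of $H$. The kernel of $\Pi_{il}$ is the Cartan component in the factors $i,l$, so it consists of tensors symmetric in these factors. The sum $\Pi_{13}+\Pi_{23}$ preserves $\Omega\otimes T^*$. It is injective there, since an element of its kernel would be both totally symmetric and skew in the first two factors.

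Thus $B\otimes\ell=(\Pi_{13}+\Pi_{23})\Phi$ for some $\Phi=\sum_uB_u\otimes\ell_u\in\Omega\otimes T^*$. Put
$$f(x)=(\Pi_{23}\Phi)(x,x,x)=-\sum_{u,a}B_u(x,X_ax)\,\ell_u(X_ax)\in Q\cdot T^*.$$
The symbol of $f$ is the sum of the values of $\Pi_{23}\Phi$ at $(y,x,x)$, $(x,x,y)$ and $(x,y,x)$, for $x\in\widehat C$. The first value is zero, because $x\otimes x$ lies in the Cartan component. The second is zero, because $B_u(x,x)=B_u(x,X_ax)=0$. The third equals $B(x,y)\ell(x)$, because $(\Pi_{13}\Phi)(x,y,x)=0$.
\end{proof}

\subsection{Short roots}\label{sub:short}
The embedded variety for $(B_r,\alpha_r)$ is the same as for $(D_{r+1},\alpha_{r+1})$, so Lemma \ref{lem:long} applies to it. In the other three short cases, $Y$ is contained in a minimal orbit $\widetilde Y$ for a long root, and the hyperplane classes agree:
$$\text{(i)}\ C_r/P_k\subset G(k,2r),\qquad\text{(ii)}\ F_4/P_3\subset E_6/P_3,\qquad\text{(iii)}\ F_4/P_4\subset E_6/P_1.$$
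We mark the objects attached to $\widetilde Y$ with a tilde, and view $\n\subset\widetilde\n$ as tangent spaces. The spans of $C$ and $\widetilde C$ are $T=\n_1\oplus\n_2$ and $\widetilde T=\widetilde\n_1$. In each case $T=\n\cap\widetilde T$, as the following descriptions show.

In case (iii), $Y$ is a hyperplane section of $\widetilde Y$. We have $T=\n$ and $\widetilde T=\widetilde\n$, and $C$ is a smooth hyperplane section of the spinor tenfold $\widetilde C$.

In cases (i) and (ii), $\widetilde C=\PP(U)\times G(d,U\oplus U')$ and
$$T=(U\otimes\wedge^dU')\oplus(S^2U\otimes\wedge^{d-1}U')\ \subset\ \widetilde T=U\otimes\wedge^d(U\oplus U').$$
Here $(\dim U,\dim U',d)$ is $(k,2r-2k,1)$ in case (i) and $(2,3,2)$ in case (ii). In case (i) these are the usual formulas for the two tangent spaces.

In case (ii), $F_4$ is fixed by the involution of $E_6$ that exchanges $\alpha_3$ and $\alpha_5$. The coefficient of $\alpha_5$ splits $\widetilde T$ into $U\otimes\wedge^2U'$, $U\otimes U\otimes U'$ and $U\otimes\wedge^2U$. The space $\n_1$ maps onto the first summand, and $\n_2$ maps onto the symmetric part of the second. The space $\n_3\oplus\n_4$ maps isomorphically onto $\widetilde\n/\widetilde T$.

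\begin{lem}\label{lem:short}
In these three cases, $C\subset\PP(T)$ satisfies (a), (b) and (c). Every quadric on $T$ that vanishes on $C$ extends to a quadric on $\widetilde T$ that vanishes on $\widetilde C$.
\end{lem}

\begin{proof}
\emph{Step 1. Comparison of conormal bundles.}
In cases (i) and (ii), let $\cU\subset U$ and $\cA\subset U\oplus U'$ be the tautological bundles on $\widetilde C$. Put $\cQ=U/\cU$ and $\cG=\cQ^*\otimes\cA$. The natural map $\cA\to\cQ$ is a regular section of $\cG^*$. Its zero scheme is the Grassmann bundle $G(d,\cU\oplus U')$ over $\PP(U)$, which is $C$ by Fact \ref{fact:lines}.

The space $T$ is the kernel of the natural surjection $\widetilde T\to\wedge^2U\otimes\wedge^{d-1}(U\oplus U')$. On $\cO(-1)$, this map takes values in the subbundle $(\cU\wedge U)\otimes\wedge^{d-1}\cA=\cG^*(-1)$, and it induces the section above. Dually, we get a surjection $T^\perp\otimes\cO\to\cG(1)$. Its kernel $\cX$ is $\wedge^2\cQ^*$ in case (i) and $\cA^\perp\subset(U\oplus U')^*$ in case (ii). In case (iii), put $\cG=\cO(-1)$ and $\cX=0$. In all cases $\cX(1)\ge0$.

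The conormal bundle of $C$ in $\PP(\widetilde T)$ contains $\widetilde\cN^*|_C$, with quotient $\cG|_C$. It also contains $T^\perp\otimes\cO(-1)$, with quotient $\cN^*$. The second subbundle surjects onto $\cG|_C$. We obtain an exact sequence
\begin{equation}\label{eq:excess}
0\to\cX(1)|_C\to\widetilde\cN^*(2)|_C\to\cN^*(2)\to0.
\end{equation}

\smallskip\noindent\emph{Step 2. Restriction of bundles.}
Let $\cE\ge0$ be a homogeneous bundle on $\widetilde C$. We claim that $\cE|_C$ has no higher cohomology and that its sections extend to $\widetilde C$. By the Koszul resolution of $\cO_C$, it suffices to prove
$$H^m(\widetilde C,\cE\otimes\wedge^i\cG)=0\qquad\text{for }m\ge i\ge1.$$
In case (iii) this holds because $\cE(-1)\ge-1$. In the other cases we may assume that $\cE=\cE_1\boxtimes\cE_2$ is irreducible.

In case (i), $\wedge^i\cG=\wedge^i\cQ^*\boxtimes\cO(-i)$. The bundle $\cE_1\otimes\wedge^i\cQ^*\ge-1$ has no higher cohomology. By Bott's theorem on projective space, $\cE_2(-i)$ has cohomology only in degrees less than $i$.

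In case (ii), $\cE\otimes\cG\ge-1$, which settles $i=1$. For $i=2$ we have $\wedge^2\cG=\cO(-2)\boxtimes\cO(-1)$. The first factor of $\widetilde C$ is $\PP^1$ and $\cE_2(-1)\ge-1$. So there is no cohomology in degrees $m\geq2$. This proves the claim.

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $k\ge2j$. By \eqref{eq:excess}, the bundle $S^j\cN^*(k)$ has a left resolution by the restrictions to $C$ of the bundles
$$\wedge^i(\cX(1))\otimes S^{j-i}(\widetilde\cN^*(2))\otimes\cO(k-2j)\ge0.$$
By Step 2, it has no higher cohomology, and the restriction map
$$H^0(\widetilde C,S^j\widetilde\cN^*(k))\to H^0(C,S^j\cN^*(k))$$
is surjective. This gives (a). Conditions (b) and (c) follow from Lemma \ref{lem:long} for $\widetilde C$.

Finally, take $j=1$ and $k=2$. The polarization of a quadric vanishing on $C$ is the restriction of a bilinear form $\widetilde B\in H^0(\widetilde\cN^*(2))$. The quadric $\widetilde B(x,x)$ is the required extension.
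\end{proof}

\subsection{General case}

\begin{proof}[Proof of Proposition \ref{prop:bal}]
Let $T_\alpha$ be the span of the component $C_\alpha$ in \eqref{eq:C}, and write $\n=T_0\oplus\bigoplus_\alpha T_\alpha$. By Fact \ref{fact:lines} and Lemmas \ref{lem:crit}, \ref{lem:long} and \ref{lem:short}, each $C_\alpha\subset\PP(T_\alpha)$ is balanced. Choose coordinates adapted to this decomposition. A product of two coordinates lies in $Q$ unless both belong to the same $T_\alpha^*$.

Fix $k\ge2j$ and put $b=k-j$, so that $j\le b$ and $k\le2b$. By \eqref{eq:order}, the space $H^0(\cI_C^j(k))$ is graded by the degrees $k_\alpha$ in the $T_\alpha^*$. At most one $k_\alpha$ exceeds $b$.

Suppose first that all $k_\alpha\le b$. List the $k$ variables of a monomial block by block. For $1\le i\le j$, pair the $i$-th variable with the $(i+b)$-th. Each pair has its product in $Q$, so the monomial lies in $Q^jS^{k-2j}\n^*$.

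Suppose next that $k_\alpha>b$. Then \eqref{eq:order} says that the factor in $S^{k_\alpha}T_\alpha^*$ vanishes to order at least $k_\alpha-b$ along $C_\alpha$. Since $k_\alpha\leq2b$, this factor is a sum of products of $k_\alpha-b$ elements of $Q$ and $2b-k_\alpha$ elements of $T_\alpha^*$. There are $k-k_\alpha\le2b-k_\alpha$ variables from the other blocks. Pair each of them with one of these linear forms. Altogether we obtain $j$ factors from $Q$. This proves the statement on $H^0$.

For the vanishing, write $\cO/\cI_C^j=\bigoplus_\alpha\cO/\cI_{C_\alpha}^j$. Let $\mathcal J_\alpha$ be the ideal sheaf of $C_\alpha$ in $\PP(T_\alpha)$. The linear projection onto $\PP(T_\alpha)$ is defined near $C_\alpha$. It pushes $(\cO/\cI_{C_\alpha}^j)(k)$ forward to
$$\bigoplus_{0\leq r<j}S^r(\n/T_\alpha)^*\otimes\big(\cO_{\PP(T_\alpha)}/\mathcal J_\alpha^{\,j-r}\big)(k-r).$$
Since $k-r\ge2(j-r)$ and $C_\alpha$ is balanced, these summands have no higher cohomology. Their sections lift to forms with $k_\alpha=k-r>b$. Such forms have degree less than $b$ in every other block, so they vanish to order at least $j$ along the other components of $C$. Hence $H^0(\cO(k))\to H^0((\cO/\cI_C^j)(k))$ is surjective, and $(\cO/\cI_C^j)(k)$ has no higher cohomology. It follows that $\cI_C^j(k)$ has no higher cohomology.
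\end{proof}

\end{document}
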